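\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\ul}{\underline}
\newcommand{\eps}{\epsilon}
\newcommand{\pd}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Geometric composition by holomorphic lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wehrheim and Woodward that monotone
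quilted Floer cohomology is invariant under embedded geometric composition,
including the identification of the two complexes for a thin strip. For a
suitable non-split almost complex structure, the Floer trajectories of the
composed sequence lift to the original sequence by an explicit formula, and the
Poincar\'e inequality shows that there are no other rigid trajectories.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Quilted Floer cohomology, due to Wehrheim and Woodward \cite{WW}, attaches a
graded group $HF(\ul L)$ to a cyclic sequence $\ul L$ of Lagrangian
correspondences
\[
M_0\xrightarrow{L_{01}}M_1\xrightarrow{L_{12}}\cdots
\xrightarrow{L_{r(r+1)}}M_{r+1}=M_0 .
\]
Its differential counts tuples of pseudoholomorphic strips
$u_k:\R\times[0,\delta_k]\to M_k$ whose adjacent boundary values are paired by
the Lagrangians $L_{k(k+1)}\subset M_k^-\times M_{k+1}$. In this paper we give a
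short proof of the main theorem of \cite{WW}. Recall that the \emph{geometric
composition} $L_{(j-1)j}\circ L_{j(j+1)}$ is the image in
$M_{j-1}^-\times M_{j+1}$ of the fibre product of the two correspondences over
$M_j$. It is \emph{embedded} if the fibre product is transverse and its
projection is an embedding. For embedded compositions in monotone sequences the
theorem gives an isomorphism
\begin{equation}\label{iso}
HF(\ldots,L_{(j-1)j},L_{j(j+1)},\ldots)\cong
HF(\ldots,L_{(j-1)j}\circ L_{j(j+1)},\ldots).
\end{equation}
It also says that for small $\delta_j$ the isomorphism is induced by the evident
bijection of generators. We prove both assertions, with gradings and integer
coefficients. The full statement is Theorem~\ref{main}.

The original proof \cite{WW,WWisom} lets $\delta_j$ tend to zero. Trajectories
of the composed sequence give approximate solutions, which are corrected by an
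implicit function theorem in width-dependent Sobolev norms, and uniform elliptic
estimates show that all solutions arise in this way. Bottman and Wehrheim
\cite{BW1,BW2} have extended that analysis. A shorter route to \eqref{iso} was
found by Lekili and Lipyanskiy \cite{LL}, and it underlies Fukaya's
generalization \cite{Fu}. They count quilts in which three seams meet at a
Morse--Bott end, which calls for a Fredholm theory with exponential weights and a
compactness theory at that end. Their argument identifies the resulting map with
the bijection of generators only up to a nilpotent term. The two isomorphisms are
compared by Cazassus \cite{Ca}.

Our starting point is that the approximate solutions can be made exact. Put
$X=M_{j-1}^-\times M_{j+1}$ and $Y=M_j\times M_j^-$. The composition $L\subset X$
comes with a map $\ell$ to the diagonal $K\subset Y$, which records the
intermediate point. Extend $\ell$ to a neighbourhood of $L$. Since $K$ is
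Lagrangian, the graph $S$ of the extension is a \emph{symplectic} submanifold of
$X\times Y$. So there is a compatible almost complex structure on $X\times Y$, in
general not split, for which $x\mapsto(x,\ell(x))$ is holomorphic. If $u$ is a
trajectory of the composed sequence, folded along the seam $L$, then
\[
w=(u,\ell\circ u)
\]
solves the equations on the thin strip exactly.

The proof has three steps. First, rigid trajectories carry almost no energy in or
near the thin strip. This needs only weak $W^{1,2}$ limits on the other strips;
the thin strip enters through the Cauchy--Schwarz inequality. Second, for the new
almost complex structure the component normal to $S$ satisfies a differential
inequality with transverse boundary conditions, and so vanishes by the Poincar\'e
inequality. Thus the lifts are the only rigid trajectories. These two steps and a
continuation map already give \eqref{iso}. Third, for the assertion about
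generators, we deform the almost complex structure back to a split one and show
by integration by parts that the rigid trajectories stay regular. There are no
approximate solutions, width-dependent norms, weights or Morse--Bott ends. Gluing
occurs only in the definition and invariance of Floer cohomology.

The idea of adapting an almost complex structure so that solutions of a simpler
problem become holomorphic strips goes back to Floer \cite{Fl2}. From Wehrheim
and Woodward we take the thin strip, the exclusion of energy loss by monotonicity
and parity \cite{WWisom}, the conformal interpolation between widths, and the
linear deformation in Section~\ref{lifts}. A seam that allows non-split
structures, similar to ours, is suggested in \cite{WWcorr} as a device for
transversality. To our knowledge the holomorphic graph and the resulting proof
are new. We use none of the results of \cite{WW,WWisom} on composition or on
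change of widths.

\medskip\noindent
{\bf Notation and Organization:}
Section~\ref{floer} fixes the assumptions (M), (L), (A) and lists the standard
Floer theory that we use. Section~\ref{comp} constructs the holomorphic graph and
the induced brane structures. Section~\ref{thin} carries out the three steps and
proves the theorem. Constants $C$ do not depend on the trajectory or on the
parameters $\eps,\lambda,\rho,\eta$ below. Unlabelled norms $\|\cdot\|$ are
$L^2$ norms, and $\omega_0$ is the standard symplectic form on a complex vector
space.

\section{Quilted Floer cohomology}\label{floer}

This section recalls the definition of $HF(\ul L)$ and proves that it does not
depend on the widths.

\subsection{The Floer complex}\label{complex}

The manifolds $M_k$ are connected. As in \cite{WW} we assume the following for
one constant $\tau\ge0$.
\begin{itemize}
\item[\bf(M)] $[\omega_k]=\tau c_1(M_k)$. For $\tau>0$ the $M_k$ are compact. For
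$\tau=0$ they have convex boundary as in \cite{Se}, and near it the almost
complex structures are fixed and the Hamiltonians vanish.
\item[\bf(L)] The correspondences are compact and oriented, and discs with
boundary on them satisfy $2\cdot\text{area}=\tau\cdot\text{Maslov index}$.
\item[\bf(A)] The same relation holds for quilted annuli, that is, for tuples of
maps $u_k:S^1\times[0,\delta_k]\to M_k$ with the \emph{seam conditions}
$(u_k(s,\delta_k),u_{k+1}(s,0))\in L_{k(k+1)}$.
\end{itemize}
When $\tau=0$, convexity confines all solutions considered below to one compact
set.

A choice of \emph{data} consists of widths $\delta_k>0$, Hamiltonians $H_k$ and
compatible almost complex structures $J_k$, the last two depending on
$t\in[0,\delta_k]$. When only one choice is in play, we absorb the Hamiltonian
flows into the correspondences and the $J_k$, so that $H_k=0$. The
\emph{generators} are then the tuples $\ul x=(x_k)$ with
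$(x_k,x_{k+1})\in L_{k(k+1)}$. We require them to be cut out transversely.

A \emph{quilted strip} $\ul u$ is a tuple of continuous, piecewise smooth maps
$u_k:\R\times[0,\delta_k]\to M_k$ that satisfy the seam conditions and converge
exponentially to generators as $s\to\pm\infty$. It has an area $E(\ul u)$ and a
Maslov index $\Ind\ul u$. Two strips with the same ends form an annulus, so (A)
and the orientations give
\begin{equation}\label{ei}
2E(\ul u)-\tau\Ind\ul u=2E(\ul u')-\tau\Ind\ul u',\qquad
\Ind\ul u\equiv\Ind\ul u' \pmod 2 .
\end{equation}
In particular, for such strips,
\begin{equation}\label{drop}
E(\ul u')<E(\ul u)\quad\Longrightarrow\quad \Ind\ul u'\le\Ind\ul u-2 .
\end{equation}

A \emph{trajectory} is a finite energy solution of $\pd_su_k+J_k\pd_tu_k=0$ with
the seam conditions. Folding along a seam turns these equations into a
Cauchy--Riemann equation with a Lagrangian boundary condition. So on a
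\emph{fixed} quilted domain the usual theory applies \cite{Fl1,Oh,MS,Se}:
elliptic regularity, removal of singularities, exponential decay, Gromov--Floer
compactness and gluing. A trajectory is a quilted strip whose energy is $E$, and
its linearized operator $D_{\ul u}$ is Fredholm of index $\Ind\ul u$. This
operator is invertible if $\ul u$ is constant.

We call $\ul u$ \emph{regular} if $D_{\ul u}$ is surjective, and we call the data
regular if all trajectories of index at most $1$ are regular. Nonconstant
trajectories then have index at least $1$. By \eqref{drop} there are finitely
many of index $1$ up to translation. Their signed count defines the differential
$\pd$ on the free abelian group $CF(\ul L)$ on the generators.

We use two further facts that belong to the definition of $HF(\ul L)$. The first
is that, for any widths, generic $H_k$ and $J_k$ are regular \cite{WWcorr}. The
second is Oh's formula \cite{Oh}, which here reads
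\begin{equation}\label{oh}
\pd^2=\fw(\ul L)\,\mathrm{Id},\qquad \fw(\ul L)=\textstyle\sum_k\fw(L_{k(k+1)}).
\end{equation}
The disc number $\fw$ of a Lagrangian counts holomorphic discs of Maslov index
$2$ through a generic point. As in \cite{WW}, hypotheses on disc numbers
presuppose that there is such a point and that the count does not depend on it,
as is the case for a nonempty connected Lagrangian.

\subsection{Gradings and signs}\label{signs}

Cut every strip along its middle line and fold. Up to a deformation of the
widths, a quilted strip becomes an ordinary strip for the pair
\[
\textstyle\prod_kL_{k(k+1)},\quad \prod_k\Delta_{M_k}
\quad\subset\quad\prod_k(M_k\times M_k^-).
\]
We take degrees and signs to be those of this pair.

A $\Z_N$-grading of $\ul L$ consists of $N$-fold Maslov covers of the $M_k$ and
gradings of the correspondences \cite{Segr}. The diagonals are graded
canonically. The degree of a generator is the degree $d(\cdot,\cdot)\in\Z_N$ of
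the two tangent spaces. It is additive under products and constant along paths of
transverse pairs.

A relative spin structure consists of oriented background bundles $B_k,B_k'$ on
(the $3$-skeleta of) the two copies of $M_k$, differing by a summand $TM_k$, and
of spin structures on the bundles $TL_{k(k+1)}\oplus B_k'\oplus B_{k+1}$.%
\footnote{The structures in \cite[\S4.3]{WW} have one background class for each
manifold. To pass to ours, add $TM_k\oplus TM_{k+1}$ to the background of
$L_{k(k+1)}$ for odd $k$. On $L_{k(k+1)}$ this bundle is
$TL_{k(k+1)}\otimes\C$, so it is canonically spin. The shift by $w_2(M_0)$
required there for even $r$ makes the sequence close up.}
Each $T\Delta_{M_k}\oplus B_k\oplus B_k'$ is the double of an oriented bundle and
so is canonically spin. After a choice at each generator, these structures orient
the determinant lines of the linearized operators \cite[Ch.~8]{FOOO},
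\cite[\S\S11--12]{Se}. We use two standard properties of the orientations. They
vary continuously with the linear data. And they are unchanged by adding an
invertible summand, with boundary conditions of even rank, that is independent of
$s$ together with its spin data and carries the same choice at both ends.

\subsection{Invariance}

\begin{proposition}\label{inv}
The complexes defined by two regular choices of data, with arbitrary widths
$\delta_k^-$ and $\delta_k^+$, are related by a graded homotopy equivalence that
is canonical up to homotopy.
\end{proposition}

\begin{proof}
Give the $k$-th patch $\R\times[0,1]$ the conformal structure of
$ds^2+f_k(s,t)^2dt^2$. Here $f_k>0$ equals $1$ near $t=0,1$, is independent of
$s$ on each end, and satisfies $\int_0^1f_k(\pm\infty,t)\,dt=\delta_k^\pm$. The
ends are then strips of the required widths, and the seams can still be folded.
Interpolate the $H_k$ and $J_k$ between the ends. Floer's continuation argument
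now applies. Domain-dependent Hamiltonian terms on an interior disc of each patch
give transversality. The energy is bounded by the area plus a constant, and
\eqref{drop} excludes bubbling in moduli spaces of dimension at most one. The
choices form a contractible set, which contains their concatenations, so the
resulting chain maps are unique and compose correctly up to homotopy. An
$s$-independent choice gives the identity.
\end{proof}

\section{Embedded compositions}\label{comp}

Suppose from now on that $L:=L_{(j-1)j}\circ L_{j(j+1)}$ is embedded, and let
$\ul L'$ be the sequence in which $L$ replaces these two correspondences. We
assume that the entries of $\ul L'$ are nonempty; otherwise there are no
generators to compare.

\subsection{The holomorphic graph}\label{graph}

Put
\[
X=M_{j-1}^-\times M_{j+1},\qquad Y=M_j\times M_j^-,\qquad Z=X\times Y .
\]
Let $K\subset Y$ be the diagonal and $Q=X\times K$, and regard
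$\Lambda=L_{(j-1)j}\times L_{j(j+1)}$ as a Lagrangian in $Z$. Embeddedness says
that $\Lambda$ is transverse to $Q$ and that $\Lambda\cap Q$ is the graph of a
smooth map $\ell:L\to K$. Hence the generators of $\ul L$ and $\ul L'$ correspond
bijectively. The same holds for the linearized equations, so transversality for
one sequence is equivalent to transversality for the other.

Fix regular data for $\ul L'$ and absorb the Hamiltonians. This commutes with the
composition, since we put $H_j=0$. Let $\rho_0$ be less than half of every width.
Folding along the seam $L$ gives a map on the \emph{collar} $\R\times[0,\rho_0]$,
\[
u(s,t)=\bigl(u_{j-1}(s,\delta_{j-1}-t),\,u_{j+1}(s,t)\bigr)\in X ,
\]
for which the equations read $\pd_su+J^X_t\pd_tu=0$ and $u(s,0)\in L$. Fix also a
compatible $J_j$ on $M_j$ and put $J^Y=J_j\oplus(-J_j)$.

Extend $\ell$ to a map $U\to K$ on a compact tubular neighbourhood $U$ of $L$,
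which we shrink when necessary. Set
\[
\sigma(x)=(x,\ell(x)),\qquad S=\sigma(U)\subset Q .
\]
Since $K$ is Lagrangian, $\sigma^*\omega_Z=\omega_X$. Thus $TZ|_S=TS\oplus\cV$,
where $\cV$ is the symplectic complement of $TS$. The bundle
$R=\ell^*TK=(TQ)^\omega$ is Lagrangian in $\cV$, and $TQ=TS\oplus R$.

Along $\sigma(L)$ the space $T\Lambda\cap TS=T\sigma(L)$ is Lagrangian in $TS$.
So $T\Lambda=T\sigma(L)\oplus F$ with $F$ Lagrangian in $\cV$, and $F\cap R=0$
because $\Lambda$ is transverse to $Q$. Extend $F$ over $S$ as a Lagrangian
complement of $R$. An embedding $K\subset\R^n$ gives $R$ a metric, and there is a
unique compatible complex structure $i$ on $\cV$ that induces this metric and has
$iR=F$. Thus $\cV=R\otimes\C$ is a Hermitian subbundle of $S\times\C^n$.

\begin{lemma}\label{tube}
There is a tubular neighbourhood $\cN$ of $S$, identified with a disc bundle in
$\cV$ so as to induce the identity on $TS\oplus\cV$, whose projection
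$p:\cN\to S\cong U$ and fibre coordinate $\xi:\cN\to\C^n$ satisfy
\[
\Lambda\cap\cN=\{p\in L,\ \xi\in i\R^n\},\qquad Q\cap\cN=\{\xi\in\R^n\},\qquad
p=\pi_X\ \text{ on } Q\cap\cN .
\]
\end{lemma}

\begin{proof}
Near a point of $\sigma(L)$ take coordinates $(x',x'')$ on $X$ and $(y',y'')$ on
$Y$ with $L=\{x''=0\}$ and $K=\{y''=0\}$. By transversality $\Lambda$ is a graph
$x''=f(x',y'')$, $y'=g(x',y'')$ with $f(x',0)=0$. In the coordinates
$(x',x''-f,y'-g,y'')$, both $\Lambda$ and the leaves $\{x\}\times K$ are affine
subspaces. Patching the flat connections of such charts gives a connection near
$\sigma(L)$ for which $\Lambda$ and all leaves are totally geodesic. Its
exponential map on $\cV$ sends $F|_{\sigma(L)}$ into $\Lambda$ and $R_x$ into
$\{x\}\times K$. For dimension reasons the images fill out $\Lambda$ and $Q$ near
$\sigma(L)$.
\end{proof}

Let $J^0_t=J^X_t\oplus J^Y$. Choose compatible almost complex structures $J^1_t$
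on $Z$, for $0\le t\le\rho_0$, with
\[
J^1_t=\sigma_*J^X_t\oplus i\qquad\text{on } TZ|_S=TS\oplus\cV ,
\]
and join $J^0_t$ to $J^1_t$ by a smooth path $J^\lambda_t$ of compatible
structures. We take all of them equal to $J^0_t$ outside a compact neighbourhood
of $S$. For $J^1_t$ the map $\sigma$ is holomorphic. Moreover $d\xi$ is complex
linear along $S=\{\xi=0\}$, so
\begin{equation}\label{normal}
|\,i\,d\xi-d\xi\circ J^1_t\,|\le C|\xi|\qquad\text{on }\cN .
\end{equation}

We also need coordinates along $S$. Increasing $n$, take an embedding
$\iota:L\to\R^n$ that is isometric for the metric of $J^X_0$, and define
$\psi:U\to\C^n$ by
\[
\psi\bigl(\exp_x(J^X_0a)\bigr)=\iota(x)+i\,d\iota(a),\qquad a\in T_xL .
\]
Then $\psi(L)\subset\R^n$, and $d\psi$ is complex linear and symplectic at the
points of $L$. The map
\[
\Psi=(\psi\circ p,\ \xi):\cN\to\C^n\times\C^n
\]
has $\Psi^*\omega_0=\omega_Z$ at the points of $\sigma(L)$. After shrinking $U$
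and $\cN$, the form $\psi^*\omega_0$ therefore tames every $J^X_t$ on $U$, and
$\Psi^*\omega_0$ tames every $J^\lambda_t$ on $\cN$.

\subsection{Lifts, gradings and spin structures}\label{lifts}

If the $j$-th strip has width $2\eps$, we fold it in half to the map
\[
v(s,t)=\bigl(u_j(s,t),\,u_j(s,2\eps-t)\bigr)\in Y
\]
on the \emph{thin strip} $\R\times[0,\eps]$. The two seam conditions and the
continuity of $u_j$ then say that $w=(u,v)$ has $w(s,0)\in\Lambda$ and
$w(s,\eps)\in Q$.

\begin{definition}
Let $\ul u$ be a quilted strip or annulus for $\ul L'$, and let $\eps$ be so small
that $u$ maps $\{t\le\eps\}$ into $U$. The \emph{lift} of $\ul u$ is the quilted
strip or annulus for $\ul L$ with $v=\ell\circ u$, that is, with $w=\sigma\circ u$.
\end{definition}

To grade $L$ we deform $T\Lambda$ to a product. Along $S$, the bundle $F$ is an
isotropic complement of $TQ$. So it is the graph of a map
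$(a,b):F_0\to TX\oplus R$, where $F_0=J^YR\subset TY$. The graph $F_\theta$ of
$(\theta a,\theta^2b)$ is isotropic for every $\theta\in[0,1]$, because this
substitution multiplies the isotropy equation by $\theta^2$. The symplectic
complement of $R\oplus F_\theta$ lies in $TQ$ and projects isomorphically to
$TX$. We obtain splittings
\begin{equation}\label{split}
TZ|_S\cong TX\oplus(R\oplus F_\theta),
\end{equation}
which join $TX\oplus TY$ to $TS\oplus\cV$. Along $\sigma(L)$ let
$\Lambda_\theta=TL\oplus F_\theta$ in this splitting. These Lagrangian subspaces
are transverse to $TQ$, have reduction $TL$, and join $TL\times F_0$ to
$T\Lambda$.

Transport the grading of $\Lambda$ to $TL\times F_0$, and grade $F_0$ so that
$d(F_0,TK)=0$. This determines the \emph{induced grading} of $L$. It is the one
of \cite[\S3.1]{WW}, which is characterized by continuity and by this
normalization on products. The same rule with $N=2$ orients $L$.

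Likewise, let $B_X,B_Y$ be the background bundles on $X,Y$, and transport the
spin structure of $\Lambda$ to $(TL\oplus B_X)\oplus(F_0\oplus B_Y)$. The second
summand is isomorphic to $TK\oplus B_Y$, and we give it the spin structure of the
diagonal. This determines the \emph{induced relative spin structure} of $L$.

\begin{lemma}\label{top}
Lifting preserves area and index, and $\ul L'$ satisfies {\rm(L)} and {\rm(A)}.
Corresponding generators of $\ul L$ and $\ul L'$ have the same degree.
\end{lemma}

\begin{proof}
The map $v$ takes values in $K$, so it has no area. In the splitting
$TS\oplus\cV$, the linearized seam conditions of the lift are the sum of those of
$\ul u$ and of the boundary conditions $iR$, $R$ in $\cV$. The latter are
everywhere transverse and so contribute index zero. This gives (A). It also gives
(L), because a disc with boundary on $L$ can be attached to an $s$-independent
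annulus. Finally, replacing $T\Lambda$ by $\Lambda_\theta$ keeps a generator
transverse and hence preserves its degree. At $\theta=0$ that degree is the
degree in $\ul L'$ plus $d(F_0,TK)=0$.
\end{proof}

\section{Quilts with a thin strip}\label{thin}

In this section we compare the trajectories of $\ul L'$ with those of $\ul L$ for
all the structures $J^\lambda$ at once.

\subsection{The moduli problem}

\begin{definition}
An \emph{$(\eps,\lambda)$-trajectory} $\ul w=(\ul u,v)$ is a quilted strip for
$\ul L$ with $\delta_j=2\eps$, where $\ul u=(u_k)_{k\ne j}$, with the following
properties. On the thin strip, $w=(u,v)$ solves $\pd_sw+J^\lambda_t\pd_tw=0$. Off
the thin strip, $\ul u$ solves the equations for $\ul L'$.
\end{definition}

On the part $t>\eps$ of the collar we write $w=u$. The line $t=\eps$ is an
ordinary seam between $Z$ and $X$, with the Lagrangian seam condition
$\{((x,y),x)\mid y\in K\}$. So for fixed $\eps$ the theory of
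Section~\ref{complex} applies. The energy is the area, and the determinant lines
are oriented by continuity in $\lambda$. Convexity also applies as before, since
$J^\lambda=J^0$ wherever a component is near the boundary of its target.

For $\lambda=0$ the seam $t=\eps$ is invisible. The $(\eps,0)$-trajectories and
their linearized operators are exactly those of $\ul L$ for the given data,
extended by $H_j=0$, $J_j$ and $\delta_j=2\eps$.

We need two elementary estimates.

\begin{lemma}\label{poincare}
If $f\in W^{1,2}(\R\times[0,\eps],\C^n)$ has $f(s,0)\in i\R^n$ and
$f(s,\eps)\in\R^n$, then
\[
\|f\|\le\eps\,\|\nabla f\|=\eps\,\|\pd_sf+i\pd_tf\| .
\]
\end{lemma}

\begin{proof}
Each of $\re f$ and $\im f$ vanishes on one boundary line, which gives the
inequality. The equality holds because $\int f^*\omega_0=0$ by Stokes' theorem.
\end{proof}

We say that $w$ is \emph{$\eta$-small} on $\{t\le\rho\}$ if on this set
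\[
\max(t,\eps)\,|dw|\le\eta,\qquad \dist(u,L)\le\eta,\qquad\text{and}\quad
\dist(w,\sigma(L))\le\eta\ \text{ for } t\le\eps .
\]

\begin{lemma}\label{small}
For every $\eta>0$ there is $\hbar>0$ with the following property. If
$\eps\le\rho\le\hbar$ and an $(\eps,\lambda)$-trajectory has energy at most
$\hbar$ in $\{t\le2\rho\}$, then it is $\eta$-small on $\{t\le\rho\}$.

The same holds with $\eps=0$ for a map $u\in W^{1,2}_\loc$ on the collar that has
relatively compact image, is holomorphic for $t>0$, and has trace in $L$.
\end{lemma}

\begin{proof}
Recall the mean value inequality \cite[Lemma~4.3.1]{MS}. On a holomorphic disc,
or half disc with Lagrangian boundary condition, of radius $h$ and small energy
$e$, the derivative is at most $C\sqrt e/h$ on the concentric one of half the
radius. Applied to graphs, it gives the bound $C(\sqrt e+h)/h$ for $t$-dependent
structures, uniformly in compact families.

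Given $(s,t)$, put $h=\max(t,\eps)$. The disc of radius $h/4$ about $(s,t)$ meets
at most one of the lines $t=0$ and $t=\eps$, and we can fold along the latter.
Hence $h|dw|\le C\sqrt\hbar$.

Since $\Lambda$ is compact and transverse to $Q$, its points $z$ satisfy
$\dist(z,\sigma(L))\le C\dist(z,Q)$. Therefore
\begin{equation}\label{trace}
\dist\bigl(w(s,0),\sigma(L)\bigr)\le C\int_0^\eps|\pd_tw(s,t)|\,dt .
\end{equation}
By the Cauchy--Schwarz inequality there is $s'\in[s,s+h]$ for which the image of
$\{s'\}\times[0,h]$ has length at most $C\sqrt\hbar$. By \eqref{trace} the
distance estimates hold at $(s',t)$ with the bound $C\sqrt\hbar$. The gradient
estimate carries them along the horizontal segment to $(s,t)$. For $\eps=0$,
choose $s'$ so that in addition $u(s',\cdot)$ is absolutely continuous and starts
on $L$.
\end{proof}

\subsection{Compactness}

Let $\ul w^\nu=(\ul u^\nu,v^\nu)$ be a sequence of
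$(\eps_\nu,\lambda_\nu)$-trajectories with $\eps_\nu\to0$. We take limits only of
the maps $\ul u^\nu$, whose domain is fixed, and we embed their targets in a
Euclidean space.

\begin{lemma}\label{weak}
If the energies are bounded, a subsequence of $\ul u^\nu$ converges weakly in
$W^{1,2}_\loc$ to a trajectory of $\ul L'$. The convergence is smooth away from
the line $t=0$ of the collar and from finitely many points where energy
concentrates.
\end{lemma}

\begin{proof}
Let $\ul u$ be a weak limit. Off the line $t=0$, Gromov compactness and removal of
singularities give the convergence and show that $\ul u$ is a smooth solution. By
\eqref{trace},
\[
\int_\R\dist(u^\nu(s,0),L)^2\,ds\le C\eps_\nu E(\ul w^\nu)\longrightarrow0 ,
\]
so the trace of $u$ lies in $L$.

It remains to show that $u$ is smooth up to $t=0$. This is classical (compare
\cite{Ye}), and we recall an argument in the style of Bojarski. By
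Lemma~\ref{small}, $u$ approaches $L$ uniformly as $t\to0$. So on a narrow collar
$f=\psi\circ u$ satisfies $|\bar\pd f|\le\kappa|\pd f|$, with $\kappa$ as small as
we like. The trace of $f$ is real. Its Schwarz reflection is therefore a bounded
$W^{1,2}_\loc$ solution of $\bar\pd f=\mu\,\pd f$, where $\mu$ is a measurable
matrix with $|\mu|\le\kappa$. Let $\mathcal B$ be the Beurling transform, which
takes $\bar\pd g$ to $\pd g$ and is bounded on $L^2$ and $L^4$. For a cutoff
function $\chi$ we get
\[
(1-\mu\mathcal B)\,\bar\pd(\chi f)=(\bar\pd\chi-\mu\,\pd\chi)f\in L^2\cap L^4 .
\]
For small $\kappa$ the Neumann series inverts $1-\mu\mathcal B$ on both spaces.
Hence $u\in W^{1,4}_\loc$, and $u$ is smooth by \cite[Theorem~B.4.1]{MS}.
\end{proof}

\begin{proposition}\label{compact}
Suppose that the $\ul w^\nu$ are nonconstant and have index at most $1$. After
translating and passing to a subsequence, the following hold.
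\begin{enumerate}
\item[(a)] The $\ul w^\nu$ have index $1$, and $\ul u^\nu$ converges, smoothly off
the line $t=0$, to a trajectory $\ul u$ of $\ul L'$ of index $1$.
\item[(b)] Translates of $\ul u^\nu$ by any sequence $s_\nu\to\pm\infty$ converge
in the same way to a constant trajectory.
\item[(c)] For every $\eta>0$ there is $\rho>0$ such that $w^\nu$ is $\eta$-small
on $\{t\le\rho\}$ for large $\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may fix the ends $\ul x^\pm$. By \eqref{ei} the energies are bounded and lie in
a discrete set, so we may assume that they all equal one number $E>0$. Discreteness
also gives a positive lower bound for the energy of nonconstant trajectories of
$\ul L'$.

\emph{Breaking.} View $s\mapsto\ul u^\nu(s,\cdot)$ as a path in $L^2$. The energy
bound makes these paths uniformly H\"older continuous, so the convergence in
Lemma~\ref{weak} is locally uniform convergence of paths. Fix disjoint closed
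$L^2$-balls about the generators. Let $s^1_\nu$ be the first time at which the
path reaches the boundary of the ball about $\ul x^0=\ul x^-$. The translates by
$s^1_\nu$ subconverge to a nonconstant trajectory $\ul u^1$ from $\ul x^0$ to some
$\ul x^1$. Choose $T$ so that $\ul u^1$ stays in the interior of the ball about
$\ul x^1$ for $s\ge T$. Let $s^2_\nu$ be the first time after $s^1_\nu+T$ at which
the path reaches the boundary of that ball. Then $s^2_\nu-s^1_\nu\to\infty$, and we
repeat the construction for as long as such times exist. Each step uses a definite
amount of energy. So we obtain $m\ge0$ nonconstant trajectories
$\ul u^1,\dots,\ul u^m$ that join $\ul x^-$ to $\ul x^+$, with
$\sum_aE(\ul u^a)\le E$.

\emph{Energy.} If this inequality were strict, then \eqref{drop}, applied to the
lift of the concatenation, would give
\[
0\le m\le\textstyle\sum_a\Ind\ul u^a\le\Ind\ul w^\nu-2<0 .
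\]
Hence $\sum_aE(\ul u^a)=E$, and $m\ge1$. All but an arbitrarily small part of the
energy of each $\ul u^a$ lies in a compact set that misses the line $t=0$. By
lower semicontinuity, the translates of these sets by the $s^a_\nu$ carry all but
an arbitrarily small part of the energy of $\ul w^\nu$ for large $\nu$. With
Lemma~\ref{small} this proves (c). It also shows that energy does not concentrate
at any point, and that translates diverging from all the $s^a_\nu$ have constant
limits. By the choice of the $s^a_\nu$, these limits are the corresponding
$\ul x^a$.

\emph{Index.} It now suffices to show that $\Ind\ul w^\nu=\sum_a\Ind\ul u^a$ for
large $\nu$, because this forces $m=\Ind\ul w^\nu=1$. For $\tau>0$ it follows from
\eqref{ei}. For $\tau=0$ we compare homotopy classes. By (c) there is $\rho$ such
that $w^\nu$ maps the thin strip into $\cN$, and $u^\nu$ and the $u^a$ map
$\{t\le\rho\}$ well inside $U$. By Lemma~\ref{tube}, scaling $\xi$ to zero
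preserves the seam conditions. It deforms $\ul w^\nu$ to the lift of a quilted
strip for $\ul L'$. Outside $\{t<\rho\}$ this strip is uniformly close to a
concatenation of the $\ul u^a$. Since $U$ deformation retracts to $L$, a map
$\{t\le\rho\}\to U$ that sends $\{t=0\}$ to $L$ is determined up to homotopy by its
values at $t=\rho$. So the two strips are homotopic, and Lemma~\ref{top} gives the
equality of indices.
\end{proof}

In particular, for small $\eps$ and all $\lambda$, nonconstant
$(\eps,\lambda)$-trajectories have index at least $1$.

\subsection{Holomorphic lifts}

\begin{proposition}\label{rigid}
For small $\eps$, the $(\eps,1)$-trajectories of index $1$ are exactly the lifts
of the index $1$ trajectories of $\ul L'$.
\end{proposition}

\begin{proof}
Up to translation $\ul L'$ has finitely many trajectories of index $1$, so their
lifts are defined for small $\eps$. The lifts solve the equations because $\sigma$
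is holomorphic, and they have index $1$ by Lemma~\ref{top}.

Conversely, fix a small $\eta$. By Proposition~\ref{compact}(c), once $\eps$ is
small, every $(\eps,1)$-trajectory of index $1$ maps the thin strip into $\cN$
with $\eps|dw|\le\eta$. By Lemma~\ref{tube} the function $f=\xi\circ w$ satisfies
the boundary conditions of Lemma~\ref{poincare}. By \eqref{normal},
\[
|\pd_sf+i\pd_tf|=\bigl|(i\,d\xi-d\xi\circ J^1_t)\,\pd_tw\bigr|\le C\,|f|\,|dw| .
\]
Hence $\|f\|\le C\eta\|f\|$, so $f=0$ and $w=\sigma\circ u$. Now $u$ is continuous,
is $J^X$-holomorphic on both sides of $t=\eps$, and has $u(s,0)\in L$. Thus $\ul u$
is a trajectory of $\ul L'$, and $\ul w$ is its lift.
\end{proof}

\begin{lemma}\label{sign}
For small $\eps$ these lifts are regular. For suitable orientation choices at the
generators of $\ul L$, lifting preserves signs.
\end{lemma}

\begin{proof}
At each generator fix oriented frames of $R$ and $B_Y$, and a lift of their sum to
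the spin structure of $K$. For each trajectory $\ul u$ of index $1$, extend these
frames and the lift along $\ell\circ u$, changing the frame of $R$ by a loop if
necessary. Since $S$ is holomorphic, the linearized operator at the lift of $\ul u$
is triangular in the splitting $TS\oplus\cV$. In our frame it is
\[
\begin{pmatrix}D_{\ul u}&A'\\0&\pd_s+i\pd_t+A\end{pmatrix},
\]
where $A,A'$ have order zero and are bounded independently of $\eps$. The lower
right entry has index zero. By Lemma~\ref{poincare} it is invertible for small
$\eps$, and it stays so as we scale $A$ and $A'$ to zero. Next, carry the resulting
direct sum along the splittings \eqref{split}, with boundary condition
$\Lambda_\theta$. Throughout this deformation the operator is surjective and its
kernel is identified with $\ker D_{\ul u}=\R\,\pd_s\ul u$.

At $\theta=0$ we have the sum of $D_{\ul u}$, with the induced spin structure, and
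an invertible operator on $v^*TY$ with boundary conditions $F_0\cong R$ and $R$ of
even rank $\dim M_j$. Both of their spin structures come from that of $K$. So in
our frames the second summand and its spin data are independent of $s$. At each
generator, take the sum of the given choice for $\ul L'$ and one fixed choice for
this summand, and transport it back along $\Lambda_\theta$. The signs then agree by
the two properties in Section~\ref{signs}.
\end{proof}

\subsection{Transversality}\label{trans}

\begin{proposition}\label{regular}
For small $\eps$ and all $\lambda$, every $(\eps,\lambda)$-trajectory of index $1$
is regular.
\end{proposition}

\begin{proof}
Otherwise there is a sequence as in Proposition~\ref{compact}, with limit $\ul u$,
whose linearized operators have kernels of dimension at least $2$. Fix an interior
point $z_0$ of a patch at which $\pd_s\ul u\ne0$. Choose kernel elements
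$\hat w^\nu$ with $\hat w^\nu(z_0)\perp\pd_s\ul u^\nu(z_0)$. Normalize them so that
the supremum of their $L^2$ norms over the unit segments $\{s_0\le s\le s_0+1\}$,
including the thin strip, is $1$. Off any collar $\{t<\rho\}$, parts (a) and (b) of
Proposition~\ref{compact} and elliptic estimates bound all derivatives of
$\hat w^\nu$. We need a $W^{1,2}$ bound inside a collar.

Drop the index $\nu$, and choose $\rho$ so that $w$ is $\eta$-small on
$\{t\le\rho\}$. On this set let $W=\Psi\circ w$ for $t\le\eps$ and
$W=(\psi\circ u,0)$ for $t>\eps$. Let $\zeta=(\zeta',\zeta'')$ be the variation of
$W$ in the direction $\hat w$, so that $|\zeta|$ is comparable to $|\hat w|$. By
Lemma~\ref{tube}, both $W$ and $\zeta$ have the following properties. The first
component is real at $t=0$ and continuous across $t=\eps$. The second is imaginary
at $t=0$ and real at $t=\eps$. So Stokes' theorem has no boundary terms for the
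primitive
\[
\alpha=-\im z'\cdot d\re z'+\re z''\cdot d\im z''
\]
of $\omega_0$ on $\C^n\times\C^n$. We use this twice.

First, let $\varphi$ be Lipschitz with compact support in $\R\times[0,\rho)$. We
have $|W^*\alpha|\le C\eta|dw|$, so by taming
\[
\int\varphi^2|dw|^2\le C\int\varphi^2\,W^*\omega_0
=-C\int2\varphi\,d\varphi\wedge W^*\alpha
\le C\eta\int|\varphi|\,|\nabla\varphi|\,|dw| .
\]
This gives the Caccioppoli inequality
\begin{equation}\label{cacc}
\bigl\|\,|dw|\,\varphi\,\bigr\|\le C\eta\,\|\nabla\varphi\| .
\end{equation}

Second, let $\chi$ be a cutoff function supported in $\R\times[0,\rho)$. The
linearized equation has the form $\nabla_s\hat w+J\nabla_t\hat w=O(|dw||\hat w|)$,
so taming gives
\[
|\nabla(\chi\zeta)|^2\le C\,\omega_0\bigl(\pd_s(\chi\zeta),\pd_t(\chi\zeta)\bigr)
+C|dw|^2|\chi\zeta|^2+C|\nabla\chi|^2|\zeta|^2 .
\]
The first term on the right integrates to zero. To estimate the second, apply
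\eqref{cacc} to $\varphi=|\chi\zeta'|$, and apply Lemma~\ref{poincare} and
$\eps|dw|\le\eta$ to $\chi\zeta''$. We obtain
\[
\|\nabla(\chi\zeta)\|\le C\eta\,\|\nabla(\chi\zeta)\|
+C\,\bigl\|\,|\nabla\chi|\,\zeta\,\bigr\| .
\]
Fix $\eta$, and with it $\rho$, so that $C\eta\le\frac12$. Then $\zeta$ is bounded
in $W^{1,2}$ on the unit segments of $\{t\le\rho/2\}$, uniformly in $\nu$.

Now choose unit segments on which $\hat w^\nu$ has norm at least $\frac12$, and
pass to a subsequence. If the segments escape to infinity, translate them back to
the origin. By Lemma~\ref{poincare}, $\zeta''\to0$ in $L^2_\loc$. By Rellich's
theorem, $\zeta'$ subconverges strongly in $L^2_\loc$ and weakly in
$W^{1,2}_\loc$, with real trace. So we obtain a nonzero $W^{1,2}_\loc$ solution
$\hat u$ of the linearized problem for $\ul L'$, along either $\ul u$ or a constant
trajectory. It is smooth and bounded by linear elliptic regularity, and it decays
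exponentially because the generators are transverse. A constant trajectory has no
such solution. Along the regular trajectory $\ul u$ it is a multiple of
$\pd_s\ul u$, which contradicts $\hat u(z_0)\perp\pd_s\ul u(z_0)$.
\end{proof}

\subsection{The composition theorem}

We can now state and prove \cite[Theorem~5.4.1]{WW}.

\begin{theorem}[Wehrheim--Woodward]\label{main}
Let $\ul L$ be a graded, relatively spin cyclic sequence of Lagrangian
correspondences that satisfies {\rm(M)}, {\rm(L)} and {\rm(A)}. Suppose that
$L_{(j-1)j}\circ L_{j(j+1)}$ is embedded, and give the composed sequence $\ul L'$
the induced orientation, grading and relative spin structure. Assume one of the
following:
\begin{enumerate}
\item[(i)] every entry of $\ul L$ has minimal Maslov number at least $3$;
\item[(ii)] $\fw(\ul L)=0$;
\item[(iii)] $\fw(\ul L')=0$.
\end{enumerate}
Then $HF(\ul L)$ and $HF(\ul L')$ are defined over $\Z$, are independent of the
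widths and perturbations up to canonical isomorphism, and are isomorphic as graded
groups.

More precisely, take any regular data for $\ul L'$, and extend them to $\ul L$ by
$H_j=0$, any $t$-independent $J_j$, and a sufficiently small width $\delta_j$. Then
the extended data are regular, and the canonical bijection of generators is an
isomorphism of graded complexes $CF(\ul L)\cong CF(\ul L')$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(a)] Conditions (i)--(iii) serve only to ensure $\pd^2=0$. The two
differentials agree without them.
\item[(b)] Section~\ref{trans} is needed only for the last paragraph of the
theorem. By Proposition~\ref{rigid} and Lemma~\ref{sign}, the problem with
$\lambda=1$ is regular and its complex is $CF(\ul L')$. The argument of
Proposition~\ref{inv}, with $\lambda$ depending on $s$, connects it to any regular
data for $\ul L$.
\item[(c)] The proof in \cite{WW} is over $\Z_2$, with the signs and the induced
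spin structure left to \cite{WWor}. Our proof over $\Z$ uses the conventions of
Sections~\ref{signs} and~\ref{lifts} and does not rely on \cite{WWor}.
\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\delta_j=2\eps$ be so small that Propositions~\ref{rigid} and~\ref{regular}
and Lemma~\ref{sign} apply, and that for every $\lambda$ nonconstant
$(\eps,\lambda)$-trajectories have index at least $1$. Taking $\lambda=0$ shows that
the extended data are regular.

Fix two generators. Consider the space of pairs $(\lambda,[\ul w])$, where $\ul w$
is an $(\eps,\lambda)$-trajectory of index $1$ between them, taken up to
translation. This space is compact by Gromov--Floer compactness on the fixed quilt.
Indeed, the nonconstant pieces of a limit have index at least $1$, so \eqref{drop}
excludes bubbling, and additivity of the index then excludes breaking. Each point is
regular for its own value of $\lambda$. So the projection to $[0,1]$ is a finite
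covering, and the sign is constant on each sheet.

The fibre over $\lambda=0$ defines the differential of $\ul L$. By
Proposition~\ref{rigid} and Lemma~\ref{sign}, the fibre over $\lambda=1$ is the
signed set that defines the differential of $\ul L'$. Hence the differentials agree,
and the degrees agree by Lemma~\ref{top}.

It remains to check that the differentials square to zero for all regular data.
Condition (i) makes every disc number of $\ul L$ vanish, so it implies (ii). Under
(ii), formula \eqref{oh} gives $\pd^2=0$ for $\ul L$. The same follows for $\ul L'$,
because its data were arbitrary. Under (iii), formula \eqref{oh} gives $\pd^2=0$ for
$\ul L'$. Since the $M_k$ are connected, we can choose the Hamiltonians for $\ul L'$
so that there is a transverse generator, and it survives a perturbation to regular
data. Evaluating $\pd^2$ on it gives $\fw(\ul L)=0$, so (ii) holds. Finally,
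Proposition~\ref{inv} provides the canonical isomorphisms between different choices
of data.
\end{proof}

\end{document}
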